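\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Viscosity solutions for rough junctions and measurable Hamiltonians: well posedness and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove comparison, existence and convergence of the vanishing viscosity method for a class of superlinear, non convex Hamilton-Jacobi equations in two settings. In the first, the Hamiltonian is only measurable in time and has one-sided limits in one space direction, so the junctions may be dense and may move in any measurable way. In the second, the Hamiltonian is only measurable in both time and space, in any dimension, and the equation is perturbed by a Brownian transport noise. No gradient bounds are assumed. An example shows that, with neither one-sided limits nor noise, the viscous approximations need not converge.
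\end{abstract}

\noindent{\bf AMS Class. Numbers.} 35F21, 49L25, 35B51, 35R05, 60H50.

\section{The problem and the notion of solution}

We study the initial value problem
\begin{equation}\label{hj}
u_t+H(t,x,Du)=0\ \text{ in } Q:=(0,T)\times\R^d,\qquad u(0,\cdot)=u_0,
\end{equation}
for Hamiltonians which are discontinuous in $(t,x)$ and not convex in the gradient. We ask how rough $H$ can be if the viscous approximations are to have a single limit, characterized by a comparison principle. On the line, we show that one-sided limits in $x$ are enough, with no regularity in $t$. In any dimension, we show that measurability is enough once the medium is displaced by a Brownian motion.

Lions and Souganidis \cite{LS1} proved, without convexity, that viscous approximations with a Kirchhoff condition converge at a one dimensional junction. In \cite{LS2} they obtained a comparison principle for a fixed flat junction in any dimension, with Hamiltonians Lipschitz in time. For convex and quasi-convex problems we refer to Imbert and Monneau \cite{IM}, Barles, Briani, Chasseigne and Imbert \cite{BBCI} and the book of Barles and Chasseigne \cite{BC}. Briani \cite{Br} recently allowed measurable time dependence for flux-limited solutions at one fixed junction, mainly in the convex case. The closest work on moving junctions is by Bressan, Guerra and Shen \cite{BGS}. They prove convergence for $d=1$, under a gradient bound, when the coefficient can be approximated uniformly, on time intervals covering most of $[0,T]$, by step functions which jump along finitely many Lipschitz curves with regulated speeds.

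For Hamiltonians measurable in $x$, Camilli and Siconolfi \cite{CS} developed a theory based on convexity. Ohavi \cite{O} considers a pointwise notion of solution and leaves stability aside. Transport noise is known to restore uniqueness for linear transport equations (Flandoli, Gubinelli and Priola \cite{FGP}) and for some conservation laws with Sobolev coefficients (Gess and Maurelli \cite{GM}). We know of no such result for nonlinear Hamilton-Jacobi equations with measurable coefficients. The regularizing effect found by Gassiat and Gess \cite{GG} concerns the smoothness of solutions and a different noise.

We write $X=(t,x)$, $x=(x',x_d)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and $D$ is the gradient in $x$. The Hamiltonian is always a Borel function such that, for each $L>0$ and some $C_L$,
\begin{equation}\label{loc}
|H(X,p)|\le C_L\quad\text{and}\quad |H(X,p)-H(X,\bar p)|\le C_L|p-\bar p|\qquad\text{if } |p|,|\bar p|\le L.
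\end{equation}
In the main results we assume that, for some $m>1$ and $K\ge1$ and all $X,p,\bar p$ and $\mu\in[0,1]$,
\begin{equation}\label{str}
\begin{cases}
H(X,p)\ge K^{-1}|p|^m-K,\\[1mm]
H(X,\mu p+(1-\mu)\bar p)\le \mu H(X,p)+(1-\mu)K(1+|\bar p|^m).
\end{cases}
\end{equation}
This implies \eqref{loc}: take $\mu=0$ for the upper bound and $|\bar p-p|=1$ for the Lipschitz bound.

Condition \eqref{str} holds for every convex $H$ lying between $K^{-1}|p|^m-K$ and $K(1+|p|^m)$, and it is preserved by infima and suprema. It also holds, with a larger $K$, for any $H$ with this growth which is $C^1$ in $p$ and satisfies
\[
|D_pH|\le C(1+|p|^{m-1}),\qquad p\cdot D_pH-H\ge C^{-1}|p|^m-C.
\]
Indeed, by Young's inequality, $s\mapsto s^{-1}[H(X,\bar p+s(p-\bar p))-K(1+|\bar p|^m)]$ is then nondecreasing. So \eqref{str} does not restrict the shape of $H$ on bounded sets of $p$. An example is $a(t,x)|p|^m+G(t,x,p)$, where $a$ is bounded and bounded below by a positive constant, $G(\cdot,\cdot,0)$ is bounded, and $G$ is uniformly Lipschitz in $p$.

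Our definition of solution does not refer to the location of the discontinuities.

\begin{definition}
An upper test function in an open set $O\subset Q$ is a Lipschitz function $\phi$ for which there is a modulus $\omega$ with the following property: for each $(t,x)\in O$ there is $p\in\R^d$ such that
\begin{equation}\label{sc}
\phi(t,y)\le\phi(t,x)+p\cdot(y-x)+|y-x|\,\omega(|y-x|)\quad\text{whenever }(t,y)\in O.
\end{equation}
It is an upper barrier if $\phi_t+H(X,D\phi)\ge\delta$ a.e.\ in $O$ for some $\delta>0$. We call $\phi$ a lower barrier if $-\phi$ is an upper test function and $\phi_t+H(X,D\phi)\le-\delta$ a.e.\ in $O$ for some $\delta>0$.
\end{definition}

An upper (resp.\ lower) barrier $\phi$ \emph{touches} $w$ at $X_0\in O$ if $w-\phi$ has a local maximum (resp.\ minimum) at $X_0$.

\begin{definition}\label{def}
(i) An upper semicontinuous function is a sub-solution if no upper barrier touches it.

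(ii) A lower semicontinuous function is a super-solution if no lower barrier touches it.

(iii) A solution is a function with both properties.
\end{definition}

Upper test functions may have concave corners but not convex ones. This is how the Kirchhoff condition is encoded; see Section 4. Testing with almost everywhere inequalities goes back to Caffarelli, Crandall, Kocan and \'Swi\c{e}ch \cite{CCKS} and, for measurable time dependence, to Ishii \cite{I} and Lions and Perthame \cite{LP}.

\section{The main results}

The viscous approximation of \eqref{hj} is
\begin{equation}\label{visc}
u^\ep_t-\ep\Delta u^\ep+\min\big(H(t,x,Du^\ep),n_\ep\big)=0\ \text{ in }Q,\qquad u^\ep(0,\cdot)=u_0,
\end{equation}
where $n_\ep\in(0,\infty]$ and $n_\ep\to\infty$ as $\ep\to0$. Its solutions are understood to be continuous up to $t=0$, to have $u^\ep_t,D^2u^\ep\in L^q_{\rm loc}(Q)$ for all $q<\infty$, and to satisfy the equation a.e. The choice $n_\ep=\infty$ is allowed. The truncation is there only to guarantee existence: if \eqref{str} holds and $n_\ep<\infty$, the nonlinearity is bounded and Lipschitz in $p$, and Duhamel's formula gives a bounded solution for each $u_0\in BUC(\R^d)$.

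We say that \eqref{hj} is \emph{well posed} if the following three statements hold.
\begin{itemize}
\item[(a)] If $u$ and $v$ are a bounded sub- and super-solution, semicontinuous on $[0,T)\times\R^d$, and $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$.
\item[(b)] For each $u_0\in BUC(\R^d)$ there is a unique bounded solution $u\in C([0,T)\times\R^d)$.
\item[(c)] For each such $u_0$, any bounded solutions $u^\ep$ of \eqref{visc} converge to $u$ locally uniformly as $\ep\to0$.
\end{itemize}

The first result concerns junctions. We assume that
\begin{equation}\label{reg}
\text{for a.e.\ $t$ and all $x,p$, both }\lim_{y\to x,\ y_d>x_d}H(t,y,p)\ \text{ and }\lim_{y\to x,\ y_d<x_d}H(t,y,p)\ \text{ exist.}
\end{equation}

\begin{theorem}\label{A}
Assume \eqref{str} and \eqref{reg}. Then \eqref{hj} is well posed.
\end{theorem}

For $d=1$, \eqref{reg} holds whenever $H$ has locally bounded variation in $x$ for a.e.\ $t$. For $d\ge2$, it describes layered media with possibly infinitely many parallel interfaces. Nothing is required to be uniform in $t$. A junction may follow a nowhere differentiable or discontinuous path.

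The second result concerns the stochastic equation
\begin{equation}\label{spde}
dw+H(t,x,Dw)\,dt+Dw\circ dW_t=0,
\end{equation}
where $W$ is a Brownian motion in $\R^d$ with any nondegenerate covariance. As in the pathwise theory of Lions and Souganidis \cite{LS0}, \eqref{spde} means that $u(t,x)=w(t,x+W_t)$ solves \eqref{hj} with the Hamiltonian
\[
H^W(t,x,p):=H(t,x+W_t,p).
\]

\begin{theorem}\label{B}
Let $d\ge1$ and let $H$ be any Borel function satisfying \eqref{str}.

(i) For almost every path $W$, problem \eqref{hj} with Hamiltonian $H^W$ is well posed.

(ii) Let $H_n$ satisfy \eqref{str} with the same constants, and let $H_n(\cdot,p)\to H(\cdot,p)$ in $L^1_{\rm loc}(Q)$ for each $p$. Then, for each $u_0\in BUC(\R^d)$, the solutions for $H_n^W$ converge to the solution for $H^W$, locally uniformly in probability.
\end{theorem}

The exceptional set of paths in (i) does not depend on $u_0$. The discontinuities of $H$ may have any shape and any codimension, and may fill $Q$. By (ii), mollifying $H$ and adding viscosity lead to the same limit.

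Neither theorem survives the removal of its hypothesis. In Proposition \ref{ex} we give a convex, time independent $H$ which satisfies \eqref{str} and is smooth except at $x=0$, and for which (a) and (c) fail.

Since $H$ is only measurable in time, coercivity gives no Lipschitz bounds. The known estimates in this setting are H\"older estimates; see Cannarsa and Cardaliaguet \cite{CC}. We use instead the following approximation theorem, which needs no regularity in $(t,x)$.

\begin{theorem}\label{C}
Assume \eqref{str}, and let $u$ be a bounded sub-solution, upper semicontinuous on $\bar Q$. For each $r>0$ there is a Lipschitz function $\tilde u$ on $\bar Q$ which is a sub-solution of the same equation in $(r,T-r)\times\R^d$ and satisfies
\[
u(X)-r\le\tilde u(X)\le\max_{Y\in\bar Q,\ |Y-X|\le r}u(Y)+r .
\]
\end{theorem}

\section{The proofs}

We first show that viscous limits are sub- and super-solutions for every measurable $H$, and we prove Theorem \ref{C}. We then prove well posedness for a class of Hamiltonians which we call tame. Finally we show that the Hamiltonians of Theorems \ref{A} and \ref{B} are tame. In both cases the reason is that an error in $H$ is harmless if its integral along every Lipschitz curve is small.

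\subsection{Test functions and viscous limits}

Locally, $C^1$ functions are upper test functions, and the class is preserved by sums, positive multiples and $C^1$ changes of variables $(t,x)\mapsto(t,y(t,x))$. Adding $|X-X_0|^2$ to an upper barrier gives an upper barrier near $X_0$, so we may always assume that touching is strict.

\begin{lemma}\label{el}
(i) Let $\phi$ be an upper test function and let $w-\phi$ have a local maximum at $X_0=(t_0,x_0)$. Then every limit point of $D\phi(X)$ as $X\to X_0$ is a supergradient of $w(t_0,\cdot)$ at $x_0$. In particular, if $w$ is $L$-Lipschitz in $x$, then $|D\phi|\le L+1$ near $X_0$.

(ii) If $\psi$ is $C^1$ near $X_0$ and $\psi_t(X_0)+H(X,D\psi(X_0))\le0$ for all $X$, then no upper barrier touches $\psi$ at $X_0$.

(iii) Assume \eqref{str}. Let $u$ be a sub-solution, let $\mu\in[0,1)$, and let $\psi$ be $C^1$ near $X_0$ with $\psi_t+K(1+|D\psi|^m)\le0$ at $X_0$. Then no upper barrier touches $\mu u+(1-\mu)\psi$ at $X_0$.
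\end{lemma}

\begin{proof}
Where $D\phi$ exists, it is the vector $p$ in \eqref{sc}. Passing to the limit in \eqref{sc} gives (i).

If $\phi$ were a touching barrier in (ii), then $D\phi(X)\to D\psi(X_0)$ by (i). Hence $\phi_t-\psi_t\ge\delta/2$ a.e.\ near $X_0$. Then $\psi-\phi$ is strictly decreasing in $t$ and has no local maximum.

For $\mu=0$, (iii) follows from (ii). If $\mu>0$ and $\phi$ is a touching barrier, set $\tilde\phi=(\phi-(1-\mu)\psi)/\mu$. By \eqref{str}, a.e.\ near $X_0$,
\[
\mu\big(\tilde\phi_t+H(X,D\tilde\phi)\big)\ge\phi_t+H(X,D\phi)-(1-\mu)\big(\psi_t+K(1+|D\psi|^m)\big)\ge\delta/2 .
\]
So $\tilde\phi$ is an upper barrier touching $u$, which is impossible.
\end{proof}

Parts (i) and (ii) have symmetric versions for lower barriers.

We will use the weak maximum principle: if $z\in H^1$ is continuous on a closed bounded cylinder and $z_t-\ep\Delta z\le C|Dz|$ in distributions, then $z$ attains its maximum on the parabolic boundary. It follows by testing with $(z-k)_+$ and applying Gronwall's lemma.

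\begin{proposition}\label{vv}
Assume \eqref{loc}, and let $u^\ep$ be locally uniformly bounded solutions of \eqref{visc}. Then their upper and lower half-relaxed limits, along any sequence $\ep\to0$, are respectively a sub- and a super-solution.
\end{proposition}

\begin{proof}
We use a perturbed test function, in the spirit of Evans \cite{E}, at scale $\ep$. Suppose that an upper barrier $\phi$ touches the upper limit strictly at $X_0$. Along a subsequence, $u^\ep-\phi$ attains its maximum over a fixed ball around $X_0$ at points $X_\ep\to X_0$. On $P=[-1,1]\times\bar B_1$ set
\[
U_\ep(X)=\frac{u^\ep(X_\ep+\ep X)-u^\ep(X_\ep)}{\ep},\qquad
\phi_\ep(X)=\frac{\phi(X_\ep+\ep X)-\phi(X_\ep)}{\ep}.
\]
Then $U_\ep\le\phi_\ep$, and both vanish at $0$.

Along a further subsequence, $\phi_\ep$ converges uniformly to a Lipschitz function $\Phi$. Since $\phi_\ep$ satisfies \eqref{sc} with modulus $\omega(\ep\,\cdot)$, every limit point of the corresponding vectors $p$ defines a supporting plane of $\Phi(t,\cdot)$. Hence $\Phi$ is concave in $x$ and $D\phi_\ep\to D\Phi$ a.e. We may also assume that
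\[
G_\ep(X):=H(X_\ep+\ep X,D\Phi(X))\rightharpoonup G\quad\text{weakly-$*$ in }L^\infty(P).
\]
The barrier inequality and \eqref{loc} then give $\Phi_t+G\ge\delta$.

Let $\chi_\ep$ be the space-time convolution of $(G-G_\ep)1_P$ with the heat kernel. The kernel and its spatial gradient are locally integrable, so their translates by points of $P$ form compact subsets of $L^1(P)$. Therefore $\chi_\ep\to0$ and $D\chi_\ep\to0$ uniformly on $P$. Put $\Psi=\Phi+\chi_\ep+\sigma|X|^2$. Since $\Delta\Phi\le0$,
\[
\Psi_t-\Delta\Psi+H(X_\ep+\ep X,D\Psi)\ge\delta-C\sigma-o(1)>0
\]
for a fixed small $\sigma>0$ and all small $\ep$. As $D\Psi$ is bounded, the truncation by $n_\ep$ does not affect this inequality.

The function $U_\ep$ solves the rescaled equation, and $DU_\ep$ is bounded on $P$ for each $\ep$. So the weak maximum principle applies to $U_\ep-\Psi$. But $U_\ep-\Psi\le-\sigma+o(1)$ on $\partial P$, while $(U_\ep-\Psi)(0)=o(1)$. This is a contradiction. The lower limit is treated symmetrically.
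\end{proof}

\subsection{Lipschitz approximation of sub-solutions}

A single Lipschitz envelope of $u$ need not be a sub-solution, because it uses the equation at other points. We average many envelopes whose Lipschitz constants grow geometrically. Their total error is then comparable to the error of just one of them. The averaging is reminiscent of De Giorgi's slicing argument.

\begin{proof}[Proof of Theorem \ref{C}]
Let $A=\sup|u|$, and define $M$ by $M^{m-1}=8K^2(1-2^{-1/m})^{-m}$. Choose $\Lambda\ge\max(4K,2A/r)$ so large that $(2K\lambda)^{1/m}\le\lambda/2$ for all $\lambda\ge\Lambda$. Put $\Lambda_j=2^j\Lambda$ and
\[
u^j(X)=\max_{Y\in\bar Q}\big[u(Y)-\Lambda_j|X-Y|\big],\qquad
\tilde u=\frac1{N+M}\Big(\sum_{j=1}^Nu^j-MKt\Big).
\]
The $u^j$ are Lipschitz, $u^1\ge u^2\ge\dots\ge u$, and the maximum points satisfy $|Y-X|\le r$. The stated bounds on $\tilde u$ follow once $N$ is so large that $M(A+KT)/(N+M)\le r$.

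Fix $X_0\in(r,T-r)\times\R^d$. There is $k\in\{0,\dots,N\}$ such that, for $1\le j\le N$, we have $u^j(X_0)>u(X_0)$ exactly when $j\le k$. For $j\le k$ choose a maximum point $Y_j$. Then $Y_j\in Q$ and $Y_j\ne X_0$. The function
\[
\psi_j(X)=u(Y_j)-\Lambda_j|X-Y_j|
\]
is smooth near $X_0$, lies below $u^j$, and equals $u^j$ at $X_0$. Let $(q_j,p_j)$ be its space-time gradient at $X_0$.

This vector has length $\Lambda_j$. It is also the gradient at $Y_j$ of $Y\mapsto\Lambda_j|X_0-Y|$, and $u$ minus this function has a maximum at $Y_j$. Since $u$ is a sub-solution, \eqref{str} gives $q_j+K^{-1}|p_j|^m\le K$. It follows that $|p_j|^m\le2K\Lambda_j$, hence $|p_j|\le\Lambda_j/2$ and $|q_j|\ge\Lambda_j/2>K$. As $q_j\le K$, we obtain $q_j\le-\Lambda_j/2$.

Write $S=\sum_{j\le k}\Lambda_j$. Summing a geometric series, we find
\[
\sum_{j\le k}q_j\le-\frac S2,\qquad kK\le\frac S4,\qquad
\Big|\sum_{j\le k}p_j\Big|^m\le\frac{2KS}{(1-2^{-1/m})^m}=\frac{M^{m-1}S}{4K}.
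\]
Now set
\[
\mu=\frac{N-k}{N+M},\qquad \psi=\frac1{M+k}\Big(\sum_{j\le k}\psi_j-MKt\Big).
\]
Then $\tilde u\ge\mu u+(1-\mu)\psi$, with equality at $X_0$. Moreover, at $X_0$,
\[
(M+k)\big[\psi_t+K(1+|D\psi|^m)\big]\le\sum_{j\le k}q_j+kK+KM^{1-m}\Big|\sum_{j\le k}p_j\Big|^m\le0 .
\]
An upper barrier touching $\tilde u$ at $X_0$ would also touch $\mu u+(1-\mu)\psi$ there. Lemma \ref{el}(iii) excludes this.
\end{proof}

\subsection{Tame Hamiltonians}

A \emph{junction Hamiltonian at $X_0$} is a function $h$, defined for $X$ near $X_0$, of the form
\[
h(X,p)=h_\pm(p)\quad\text{if }\pm g(X)>0,
\]
where $h_\pm\in C(\R^d)$, $g\in C^1$, $g(X_0)=0$ and $Dg(X_0)\ne0$. We allow $h_+=h_-$. An \emph{$\eta$-corrector} is an upper test function $\zeta$ in $Q$ with $|\zeta|\le\eta$ and $|D\zeta|\le\eta$. Its time derivative need not be small.

\begin{definition}
$H$ is tame if, for every compact $\cC\subset Q$ and all $L,\eta>0$, there is an $\eta$-corrector $\zeta$ with the following property. For each $X_0\in\cC$ there is a junction Hamiltonian $h$ at $X_0$ such that
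\begin{equation}\label{tame}
\max_{|p|\le L}|H(X,p)-h(X,p)|\le\zeta_t(X)\quad\text{for a.e.\ $X$ near }X_0 .
\end{equation}
\end{definition}

The next lemma deals with a single junction. Its proof adapts the arguments of \cite{LS1,LS2} to Definition \ref{def}.

\begin{lemma}\label{junc}
Let $h$ be a junction Hamiltonian at $X_0$ and let $a<b$. Near $X_0$, let $U$ be a Lipschitz sub-solution of $U_t+h(X,DU)=a$, and let $V$ be a Lipschitz super-solution of $V_t+h(X,DV)=b$. Then $U-V$ does not have a local maximum at $X_0$.
\end{lemma}

\begin{proof}
Suppose that it does.

\emph{Reductions.} By Lemma \ref{el}(i), only a bounded set of gradients matters. After a rotation, $(t,x',g)$ are $C^1$ coordinates near $X_0$. In them the Hamiltonians become $g_tp_d+h_\pm((p',0)+p_dDg)$. We freeze $g_t$ and $Dg$ at $X_0$, and make the maximum strict by adding a quadratic function to $V$. In a small neighborhood this changes $a$ and $b$ as little as we wish. After adding the same multiple of $t$ to $U$ and $V$, we may therefore assume that $g=x_d$, $a=-\delta$ and $b=\delta>0$.

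Write $X=(\tau,s)$, with $\tau=(t,x')$ and $s=x_d$. The equations are invariant under translations in $\tau$. So we may replace $U$ and $V$ by their quadratic sup- and inf-convolutions in $\tau$, whose difference has a local maximum at a nearby point. If this point is off the interface, we regard $h$ near it as a junction Hamiltonian with $h_+=h_-$. Thus we may assume that the maximum is at $0$, that $U(0)=V(0)=0$, and that $U$ and $-V$ are semiconvex in $\tau$, uniformly in $s$.

It follows that $U(\cdot,0)$ and $V(\cdot,0)$ are differentiable at $0$, with a common gradient $(q,p')$. By semiconvexity and continuity, the $\tau$-subgradients of $U$ and the $\tau$-supergradients of $V$ at $X$ tend to $(q,p')$ as $X\to0$.

\emph{Normal slopes.} Put $F_\pm(\sigma)=q+h_\pm(p',\sigma)$, $U^0(s)=U(0,s)$ and $V^0(s)=V(0,s)$. For small $r$, in the classical viscosity sense,
\[
F_+(U^0_s)\le-\delta/2\quad\text{and}\quad F_+(V^0_s)\ge\delta/2\qquad\text{in }(0,r).
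\]
Indeed, if $U^0-\psi$ has a strict local maximum at $s_0\in(0,r)$, then $U-\psi(s)-n|\tau|^2$ has local maxima at points $(\tau_n,s_n)\to(0,s_0)$. There $2n\tau_n$ is the $\tau$-gradient of $U$, so it is close to $(q,p')$. This gives the first inequality, and the second is symmetric.

Let $I$ and $J$ be the compact intervals of limit points of $U^0(s)/s$ and $V^0(s)/s$ as $s\downarrow0$. We claim that $F_+\le-\delta/2$ on $I$. If $I$ is a point, this follows by stability from the convergence of $U^0(\lambda s)/\lambda$ as $\lambda\downarrow0$. If $\sigma$ is interior to $I$, then $U^0(s)-\sigma s$ changes sign infinitely often, so it has a local maximum in $(0,r)$. The claim follows by continuity. In the same way $F_+\ge\delta/2$ on $J$.

Hence $I$ and $J$ are disjoint. Since $U^0\le V^0$, $I$ lies to the left of $J$, and $F_+$ has a zero $\sigma_+$ strictly between them. Arguing likewise for $s<0$, we obtain $\sigma_\pm$ with
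\[
F_\pm(\sigma_\pm)=0\quad\text{and}\quad U^0(s)\le\sigma_\pm s\le V^0(s)\ \text{ for small }\pm s>0.
\]

\emph{Conclusion.} Let $\ell(X)=(q,p')\cdot\tau+\sigma_\pm s$ for $\pm s\ge0$. Then $\ell_t+h(X,D\ell)=0$ a.e., and
\[
U\le\ell+o(|X|),\qquad V\ge\ell-o(|X|).
\]
If $\sigma_+\le\sigma_-$, then $\ell$ is concave. For a small fixed $\kappa>0$ and every $r$, the function $\phi=\ell+\kappa|X|^2/r$ is then an upper barrier in $\{|X|<r\}$ for the equation of $U$. For small $r$, $U-\phi$ is negative on $\{|X|=r\}$ and vanishes at $0$. So $\phi$ touches $U$, a contradiction. If $\sigma_+\ge\sigma_-$, then $\ell-\kappa|X|^2/r$ is a lower barrier which touches $V$.
\end{proof}

\begin{proposition}\label{lip}
Let $H$ be tame and satisfy \eqref{loc}. Let $u,v$ be Lipschitz on $[t_1,t_2]\times\R^d\subset\bar Q$, and suppose they are a sub- and a super-solution in the interior. Then $u-v\le\sup_x(u-v)(t_1,x)$.
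\end{proposition}

\begin{proof}
Suppose not. Let $L_0$ be a Lipschitz constant of $u$ and $v$, let $L=L_0+3$, and set
\[
\varphi=\theta\Big(\langle x\rangle+(C_L+1)t+\frac1{t_2-t}\Big).
\]
For small $\theta\in(0,1)$, there are $c>0$ and a compact set $\cC\subset(t_1,t_2)\times\R^d$ outside which $u-v-\varphi$ is at least $c$ below its supremum. Take $\eta<\min(1,c/4,\theta/(2C_L))$ and a corrector $\zeta$ for $\cC,L,\eta$. Put
\[
U=u-\zeta,\qquad V=v+\varphi+\zeta .
\]
Then $U-V$ attains its maximum at some $X_0\in\cC$. Let $h$ be as in \eqref{tame}.

Let $\phi$ be an upper test function such that $U-\phi$ has a local maximum at a point near $X_0$. Then $\phi+\zeta$ is an upper test function, and $u-(\phi+\zeta)$ has a local maximum there. By Lemma \ref{el}(i), \eqref{loc} and \eqref{tame}, near that point
\[
(\phi+\zeta)_t+H(X,D\phi+D\zeta)\ge\phi_t+h(X,D\phi)-C_L\eta .
\]
Hence $U$ is a sub-solution of $U_t+h(X,DU)=C_L\eta$ near $X_0$. Since $\varphi_t-C_L|D\varphi|\ge\theta$, the same computation shows that $V$ is a super-solution of $V_t+h(X,DV)=\theta-C_L\eta$. As $C_L\eta<\theta-C_L\eta$, this contradicts Lemma \ref{junc}.
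\end{proof}

\begin{proposition}\label{wp}
If $H$ is tame and satisfies \eqref{str}, then \eqref{hj} is well posed.
\end{proposition}

\begin{proof}
We start with (a). Extend $u$ and $v$ to $t=T$ by semicontinuity, and let $|u|,|v|\le A$. Fix $\mu\in(0,1)$ and $r>0$, and take $\tilde u$ from Theorem \ref{C}. By Lemma \ref{el}(iii),
\[
\hat u=\mu\tilde u-(1-\mu)(\langle x\rangle+2Kt)
\]
is a Lipschitz sub-solution.

Let $\hat H=\max(H,2K|p|^m-n)$, with $n$ so large that $\hat H=H$ for $|p|\le{\rm Lip}(\hat u)+1$. Then $\hat u$ is a sub-solution for $\hat H$ by Lemma \ref{el}(i), and $v$ is a super-solution for $\hat H$ because $\hat H\ge H$. Modifying $h$ in the same way shows that $\hat H$ is tame. There is also $\rho$ such that $\hat H$ is independent of $X$ for $|p|\ge\rho$.

We claim that, for large $\Lambda>2A/r$,
\[
\hat v(X)=\min_{Y\in\bar Q}\big[v(Y)+\Lambda|X-Y|\big]
\]
is a super-solution for $\hat H$ in $(r,T-r)\times\R^d$. Suppose a lower barrier touches $\hat v$ at $X_0$. If $\hat v(X_0)=v(X_0)$, it touches $v$, which is impossible. Otherwise the minimum is attained at some $Y\in Q\setminus\{X_0\}$, and the barrier touches $\psi=v(Y)+\Lambda|\cdot-Y|$ at $X_0$.

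Let $(q,p)$ be the gradient of $\psi$ at $X_0$. It has length $\Lambda$, and the super-solution property of $v$ at $Y$ gives $q+\sup_X\hat H(X,p)\ge0$. If $|p|\ge\rho$, then $q+\hat H(X,p)\ge0$ for all $X$. If $|p|<\rho$, then $q$ is bounded below independently of $\Lambda$ and $|q|\ge\Lambda-\rho$. For large $\Lambda$ this forces $q\ge K$, and again $q+\hat H(X,p)\ge0$ for all $X$. This contradicts the symmetric version of Lemma \ref{el}(ii) and proves the claim.

Proposition \ref{lip} now gives $\hat u-\hat v\le\sup_x(\hat u-\hat v)(r,x)$ on $[r,T-r]\times\R^d$. Note that $\min_{|Y-X|\le r}v(Y)\le\hat v(X)\le v(X)$. Because of the term $(1-\mu)\langle x\rangle$, the supremum is attained in a ball independent of $r$. Letting $r\to0$ and using semicontinuity, we get
\[
\mu u-(1-\mu)(\langle x\rangle+2Kt)-v\le\sup_x(\mu u-v)(0,x)\le(1-\mu)A\quad\text{in }Q .
\]
Letting $\mu\to1$ proves (a).

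For (b) and (c), let $\sigma>0$ and choose $u_0^\sigma\in C_b^2$ with $|u_0^\sigma-u_0|<\sigma$. For a suitable $C_\sigma$ and all $\ep,\theta\in(0,1]$, the functions $u_0^\sigma\pm(\sigma+C_\sigma t+\theta\langle x\rangle)$ are a super- and a sub-solution of \eqref{visc}. The maximum principle on large cylinders, followed by $\theta\to0$, gives
\begin{equation}\label{init}
|u^\ep(t,x)-u_0(x)|\le2\sigma+C_\sigma t,
\end{equation}
where $C_\sigma$ depends only on $\sigma,u_0,K$ and $m$. So the half-relaxed limits are bounded and equal $u_0$ at $t=0$. By Proposition \ref{vv} and (a) they coincide. This proves (c), and also (b), since \eqref{visc} has bounded solutions when $n_\ep<\infty$.
\end{proof}

\subsection{Correctors and rough junctions}

For a continuous $f\ge0$ with compact support in $\R^{1+d}$, set
\[
\|f\|_\Lambda=\sup\Big\{\int_\R f(t,\xi(t))\,dt:\ \xi:\R\to\R^d\text{ is $\Lambda$-Lipschitz}\Big\}.
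\]
The next construction starts from the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}. We also need to add up infinitely many of them and still obtain a test function.

\begin{lemma}\label{cor}
For $k\ge l$, let $f_k$ be continuous with compact support, with $0\le f_k\le C_0$ and $\|f_k\|_{2^k}\le2^{-k}$. Then there is a $C2^{-l}$-corrector $\zeta$, with $C=2(1+C_0+T)$, such that $\zeta_t\ge\min(C_0,\sum_{k\ge l}f_k)$ a.e.
\end{lemma}

\begin{proof}
Say that $z$ \emph{dominates} $g$ if $z(t',x)-z(t,x)\ge\int_t^{t'}g(s,x)\,ds$ for all $x$ and $t<t'$. For bounded continuous $z$ put
\[
\cT z(t,x)=\min_{s\le t}\big[z(s,x)+C_0(t-s)\big].
\]
Then $\inf z\le\cT z\le z$ and $\cT z(t',x)\le\cT z(t,x)+C_0(t'-t)$.

If $z$ dominates $g$ and $0\le g\le C_0$, then $\cT z$ also dominates $g$. Indeed, omitting $x$, the quantity $z(s)+C_0(t'-s)$ is at least $\cT z(t)+C_0(t'-t)$ if $s\le t$, and at least $z(t)+\int_t^{t'}g$ if $t\le s\le t'$.

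Define
\[
z_k(t,x)=\sup\Big\{\int_{-\infty}^tf_k(s,\xi(s))\,ds:\ \xi\text{ is $2^k$-Lipschitz},\ \xi(t)=x\Big\}.
\]
Then $0\le z_k\le2^{-k}$, and translating the curves shows that $z_k$ is continuous. Extending the curves by segments shows that $z_k$ dominates $f_k$ and that $z_k(t,x)\le z_k(t+2^{-k}|x-y|,y)$. The last inequality passes to $\cT z_k$, so
\[
\cT z_k(t,x)\le\cT z_k(t+2^{-k}|x-y|,y)\le\cT z_k(t,y)+C_02^{-k}|x-y| .
\]
Let $\zeta_k$ be a space-time mollification of $\cT z_k$. It has bounded derivatives of all orders, $0\le\zeta_k\le2^{-k}$ and $|D\zeta_k|\le C_02^{-k}$. If the mollification is fine enough, $\zeta_k$ dominates $(f_k-2^{-k})_+$.

The sum $Z=\sum_{k\ge l}\zeta_k$ has a uniformly continuous spatial gradient and dominates $g=\min(C_0,\sum_{k\ge l}(f_k-2^{-k})_+)$. Hence $\cT Z$ dominates $g$ and is Lipschitz in $t$. As a minimum of time translates of $Z$ plus constants, it is $C_02^{1-l}$-Lipschitz in $x$ and satisfies \eqref{sc}. We take $\zeta=\cT Z+2^{1-l}t$.
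\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{wp}, it suffices to show that \eqref{loc} and \eqref{reg} imply that $H$ is tame. Fix $\cC,L,\eta$, and $R$ such that $|x|<R$ on $\cC$. Let $\mathcal F$ be a countable dense subset of the continuous functions on $\{|x'|\le R,\ |p|\le L\}$ which are bounded by $C_L$.

\emph{Step 1: step functions at each time.} Let $t$ be a time at which \eqref{reg} holds. By compactness and \eqref{loc}, as $x_d$ tends to a given value from one side, $H(t,x',x_d,p)$ converges uniformly for $|x'|\le R$, $|p|\le L$, and the limit is continuous in $(x',p)$. A finite covering of $[-R,R]$ then yields $-R=\gamma_0<\dots<\gamma_N=R$ and $h_1,\dots,h_N\in\mathcal F$ such that
\begin{equation}\label{step}
\sum_{j=1}^N\int_{\{|x'|\le R,\ \gamma_{j-1}<x_d<\gamma_j\}}\Big(\max_{|p|\le L}|H(t,x,p)-h_j(x',p)|-\eta\Big)_+dx=0 .
\end{equation}

Now fix $N$, $h_1,\dots,h_N$ and $n\in\mathbb N$, and let $\gamma$ range over the compact set of partitions with gaps at least $1/n$. The left side of \eqref{step} is measurable in $t$ and continuous in $\gamma$. So the set of times at which it has a zero is measurable, and a zero $\gamma(t)$ can be chosen measurably there. There are countably many choices of $N,h_1,\dots,h_N,n$. Hence, up to a null set, $(0,T)$ is a countable disjoint union of measurable sets on each of which \eqref{step} holds with fixed $N$ and $h_j$ and with measurable $\gamma_j(t)$.

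\emph{Step 2: smooth and rough interfaces.} Consider one such set and one $\gamma_j$. Among all countable families of functions $\xi\in C^1(\R)$, choose one which maximizes the measure of $\bigcup_\xi\{\gamma_j=\xi\}$. Outside this union, $\gamma_j$ agrees with any given $C^1$ function only on a null set. The same is then true for Lipschitz functions, since they coincide with $C^1$ functions outside sets of arbitrarily small measure.

We refine the partition of $(0,T)$ accordingly, keep finitely many pieces and apply Lusin's theorem. This gives finitely many disjoint compact sets $E_i\subset(0,T)$, whose union $E$ satisfies $|(0,T)\setminus E|\le\eta$. On each $E_i$, \eqref{step} holds with fixed $N$ and $h_j$, and each $\gamma_j$ is continuous and of one of two types:
\begin{itemize}
\item \emph{smooth}: it is the restriction of a $C^1$ function;
\item \emph{rough}: it agrees with each Lipschitz function only on a null set.
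\end{itemize}

\emph{Step 3: removal of the rough interfaces.} Let $\Sigma$ be the union of the sets $\{t\in E_i,\ |x'|\le R,\ x_d=\gamma_j(t)\}$ over all rough $\gamma_j$. It is compact, and every Lipschitz curve $t\mapsto(t,\xi(t))$ spends zero time in it. Put $C_0=2C_L$ and
\[
f^n=C_0\min\big(1,(2-n\,{\rm dist}(\cdot,\Sigma))_+\big).
\]
Then $\|f^n\|_\Lambda\to0$ for each $\Lambda$. Otherwise there are $c>0$ and $\Lambda$-Lipschitz curves $\xi_n$ with $\int f^n(t,\xi_n(t))\,dt\ge c$. They pass near $\Sigma$, so a subsequence converges locally uniformly to some $\xi$. Since $f^n$ decreases in $n$, we get $\int f^k(t,\xi(t))\,dt\ge c$ for every $k$. Thus $\xi$ spends positive time in $\Sigma$, which is false.

Apply Lemma \ref{cor} with $l$ large, $f_l=f^n$ for a large $n$, and $f_k=0$ for $k>l$. We obtain an $\eta$-corrector $\zeta^1$ with $\zeta^1_t\ge0$ in $Q$ and $\zeta^1_t\ge C_0$ near $\Sigma$. Set
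\[
\zeta=\zeta^1+C_0|(0,t)\setminus E|+2\eta t .
\]
This is a $(1+C_0+2T)\eta$-corrector.

\emph{Step 4: verification of \eqref{tame}.} Let $X_0=(t_0,x_0)\in\cC$. If $t_0\notin E$ or $X_0\in\Sigma$, take $h=0$. Otherwise $t_0\in E_i$ for some $i$, and all nearby times of $E$ belong to $E_i$. At these times a small neighborhood of $X_0$ meets either one slab of \eqref{step}, or two slabs separated by a smooth interface $x_d=\xi(t)$ through $X_0$. Let $h_\pm$ be the corresponding functions $h_j(x_0',\cdot)$, extended continuously to $\R^d$. In the second case take $g=x_d-\xi(t)$. For $|p|\le L$ and a.e.\ $X$ near $X_0$, we have $|H-h|\le2\eta$ if $t\in E$, and $|H-h|\le C_0$ otherwise. This proves \eqref{tame}. Since $\eta$ is arbitrary, $H$ is tame.
\end{proof}

\subsection{The effect of the noise}

We write $f^W(t,x)=f(t,x+W_t)$ and $[f]=\int_Q|f|e^{-|x|}\,dX$. The next lemma is a version of an estimate of Davie \cite{D}; see also Shaposhnikov \cite{Sh}. We give a short proof by chaining, as in those papers. The curves in the supremum may depend on the whole path $W$.

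\begin{lemma}\label{davie}
Let $\Xi$ be the set of $\Lambda$-Lipschitz curves $\xi:[0,T]\to\bar B_R$. If $f_n\in C(\bar Q)$, $0\le f_n\le1$ and $[f_n]\to0$, then
\[
\E\sup_{\xi\in\Xi}\int_0^Tf_n^W(t,\xi(t))\,dt\to0 .
\]
\end{lemma}

\begin{proof}
Let $f$ be one of the $f_n$. The constants below do not depend on $n$. Let $I=[a,a+\tau]\subset[0,T]$ with $\tau\le1$, let $|x-y|\le C\tau$, and put $g(t)=f^W(t,x)-f^W(t,y)$. Let $(\mathcal F_s)$ be the filtration of $W$. The $L^1$ bound on the gradient of the Gaussian density gives
\[
|\E[g(t)\,|\,\mathcal F_s]|\le C\tau(t-s)^{-1/2}\quad\text{for }s<t .
\]
Hence, for $s\in I$, the martingale $M_s=\E[\int_Ig\,|\,\mathcal F_s]$ satisfies $|M_s-\int_a^sg|\le C\tau^{3/2}$. Divide $I$ into $\lceil\tau^{-1/2}\rceil$ equal steps. Then $M_a$ and the increments of $M$ over these steps are bounded by $C\tau^{3/2}$. The Azuma-Hoeffding inequality yields
\begin{equation}\label{az}
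\mathbb P\Big(\Big|\int_Ig\,dt\Big|>\tau^{9/8}\Big)\le C\exp(-c\tau^{-1/4}).
\end{equation}

Let $\tau_j=2^{-j}T$, with $j$ large. For $\xi\in\Xi$, let $\xi^j$ be the step function whose value on $[i\tau_j,(i+1)\tau_j)$ is a point of $\tau_j\mathbb Z^d$ nearest to $\xi(i\tau_j)$. On each interval of generation $j+1$, $\xi^j$ and $\xi^{j+1}$ are constants at distance at most $C\tau_{j+1}$. As $\xi$ varies, there are at most $C\tau_j^{-d-1}$ possible triples of an interval and two such constants. By \eqref{az} and a union bound,
\[
\E\sup_{\xi\in\Xi}\Big|\int_0^T\big(f^W(t,\xi^{j+1})-f^W(t,\xi^j)\big)dt\Big|\le C\tau_j^{1/8}.
\]
Since $f$ is continuous and $\xi^j\to\xi$, summing over the generations after $j$ gives
\[
\E\sup_{\xi\in\Xi}\int_0^Tf_n^W(t,\xi)\,dt\le C\tau_j^{1/8}+\sum_{x\in\tau_j\mathbb Z^d\cap B_{R+1}}\E\int_0^Tf_n(t,x+W_t)\,dt .
\]
For fixed $j$ the finite sum tends to $0$ as $n\to\infty$, because $W_t$ has a density and the bounded sequence $f_n$ tends to $0$ locally in measure. Then let $j\to\infty$.
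\end{proof}

\begin{lemma}\label{rand}
Let $\cC\subset Q$ be compact, and let $g_n$ be Borel functions with $0\le g_n\le C_0$ and $[g_n]\to0$. There is a deterministic subsequence $(n_l)$ with the following property. Almost surely, for all large $l$, there is a $C2^{-l}$-corrector $\zeta^l$ such that $g_{n_l}^W\le\zeta^l_t$ a.e.\ in a neighborhood of $\cC$.
\end{lemma}

\begin{proof}
Let $\chi$ be a continuous function with values in $[0,1]$, equal to $1$ near $\cC$, and with compact support in $(0,T)\times B_R$. In the definition of $\|\chi f^W\|_\Lambda$ we may project the curves onto $\bar B_R$. So Lemma \ref{davie} provides a decreasing sequence $\delta_k>0$ such that
\[
f\in C(\bar Q),\quad 0\le f\le C_0,\quad [f]\le\delta_k\qquad\Longrightarrow\qquad\E\|\chi f^W\|_{2^k}\le4^{-k}.
\]

For $l\ge1$ choose increasing $n_l$ with $[g_{n_l}]\le2^{-l-1}\delta_l$. For $k\ge l$ choose continuous functions $\varphi_{l,k}$, with values in $[0,C_0]$, which converge a.e.\ to $g_{n_l}$ as $k\to\infty$ and satisfy $[\varphi_{l,k}-g_{n_l}]\le2^{-l-1}\delta_{k+1}$. Put $\varphi_{l,l-1}=0$ and
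\[
f_k=\max_{1\le l\le k}|\varphi_{l,k}-\varphi_{l,k-1}| .
\]
Then $[f_k]\le\delta_k$ and $g_{n_l}\le\sum_{k\ge l}f_k$ a.e. By Fubini's theorem, $g^W_{n_l}\le\sum_{k\ge l}f^W_k$ a.e., for every continuous path $W$.

By Markov's inequality and the Borel-Cantelli lemma, almost surely $\|\chi f_k^W\|_{2^k}\le2^{-k}$ for all large $k$. It remains to apply Lemma \ref{cor} to the functions $\chi f_k^W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i) Fix $\cC$ and $L$. Let $H_n$ be mollifications of $H$ in $(t,x)$, and put
\[
g_n=\max_{|p|\le L}|H(\cdot,p)-H_n(\cdot,p)| .
\]
By \eqref{loc}, $g_n\le2C_L$ and $[g_n]\to0$. By Lemma \ref{rand}, almost surely, for every $\eta>0$ there are $n$ and an $\eta$-corrector $\zeta$ with $g_n^W\le\zeta_t$ near $\cC$. Since $H_n^W$ is continuous, \eqref{tame} holds for $H^W$ with the corrector $\zeta+\eta t$ and with $h_\pm=H_n^W(X_0,\cdot)$. Countably many pairs $(\cC,L)$ suffice, so $H^W$ is almost surely tame. It satisfies \eqref{str}, and Proposition \ref{wp} applies.

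(ii) The solutions $u_n$ and $u$ are measurable functions of $W$, being limits of solutions of \eqref{visc} obtained by Picard iteration. It suffices to show that every subsequence has a further subsequence which converges almost surely.

Define $g_n$ as above, now with the given $H_n$. Apply Lemma \ref{rand} and a diagonal argument over $(\cC,L)$. Along the resulting subsequence, almost surely, for each $(\cC,L)$ there are $o(1)$-correctors $\zeta^n$ with $g_n^W\le\zeta^n_t$ near $\cC$. If $\phi$ is an upper barrier for $H^W$ in a small ball, then, with suitable $\cC$ and $L$, $\phi+\zeta^n$ is an upper barrier for $H_n^W$ in that ball for large $n$. If $\phi$ touched the upper half-relaxed limit of the $u_n$ strictly, then $\phi+\zeta^n$ would touch $u_n$ for some large $n$. So this limit is a sub-solution for $H^W$. Symmetrically, the lower limit is a super-solution. The $u_n$ inherit \eqref{init}, so both limits equal $u_0$ at $t=0$. By (a), both equal $u$.
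\end{proof}

\section{Some observations}

We first relate Definition \ref{def} to the Kirchhoff condition. Let $d=1$, and let $H=H_\pm$ on $\{\pm x>0\}$, with $H_\pm$ continuous up to $x=0$. Let $u$ be a sub-solution, and let $\phi$ be continuous and $C^1$ on each closed side. Suppose that $u-\phi$ has a local maximum at $(t_0,0)$, and put $p_\pm=\phi_x(t_0,0^\pm)$. If $p_->p_+$, then $\phi$ is an upper test function near this point. It cannot be a barrier, so
\[
\min\big(p_--p_+,\ \phi_t+H_-(t_0,0,p_-),\ \phi_t+H_+(t_0,0,p_+)\big)\le0 .
\]
This is the relaxed Kirchhoff inequality of \cite{LS1,LS2} for two branches. The inequality for super-solutions is symmetric. So our solution is theirs whenever their uniqueness theorem applies.

Proposition \ref{wp} also covers curved junctions. Suppose that $H$ is continuous up to each side of a locally finite family of disjoint $C^1$ hypersurfaces $\{g=0\}$ with $Dg\ne0$. Then $H$ is tame, with correctors which are small multiples of $t$.

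Next we show that one oscillating discontinuity can destroy the conclusion of Theorem \ref{A}.

\begin{proposition}\label{ex}
For every $d\ge1$ there is a compactly supported Lipschitz function $u_0$, smooth outside the origin, with the following property. If $H(x,p)=|p-Du_0(x)|^2$ and $n_\ep=\infty$, the bounded solutions of \eqref{visc} do not converge locally uniformly. The comparison principle (a) also fails.
\end{proposition}

\begin{proof}
Take $\beta\in C_c^\infty(\{1<|y|<2\})$ with $\Delta\beta\le-1$ on some ball $B$ with center $y_0$. Let $r_n=2^{-n^2}$ and
\[
u_0(x)=\sum_{n\ge1}r_n\beta(x/r_n).
\]
The terms have disjoint supports. The substitution $e^{-u^\ep/\ep}$ turns \eqref{visc} into a linear equation with bounded coefficients. So $u^\ep$ exists, is unique, and obeys comparison.

Let $\lambda$ be the first Dirichlet eigenvalue of $B$, and let $\psi_1$ be the eigenfunction with $\psi_1(y_0)=\max\psi_1=1$. First take $\ep=r_n/(2\lambda)$. In $r_nB$, the function $\psi=\exp((u_0-u^\ep)/\ep)$ satisfies
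\[
\psi_t-\ep\Delta\psi=-(\Delta u_0)\psi\ge\psi/r_n,\qquad\psi(0,\cdot)=1 .
\]
Hence $\psi\ge e^{t/(2r_n)}\psi_1(x/r_n)$, and
\begin{equation}\label{low}
(u^\ep-u_0)(t,r_ny_0)\le-\frac t{4\lambda}.
\end{equation}

Next take $\ep=\sqrt{r_nr_{n+1}}$. Put $r=r_{n+1}$, $\theta=Ar/\ep$ with $A$ a large constant, and
\[
\phi=\phi_1+\theta\phi_2,\qquad\phi_1=\sum_{k\le n}r_k\beta(x/r_k),\qquad\phi_2=-\exp\big(-\sqrt{|x|^2+r^2}\big).
\]
As $n\to\infty$, we have $\theta\to0$, $\phi\to u_0$ uniformly, and $\ep|\Delta\phi_1|\le C\ep/r_n\to0$. Also $|D\phi-Du_0|\le\theta+C1_{\{|x|\le2r\}}$. Finally $\Delta\phi_2\ge-1$ everywhere, and $\Delta\phi_2\ge c/r$ on $\{|x|\le2r\}$ for large $n$. If $A$ is large enough, these bounds give $H(x,D\phi)-\ep\Delta\phi\le o(1)$ uniformly. By comparison, $u^\ep\ge u_0-o(1)$ in $Q$.

Together with \eqref{low}, this rules out locally uniform convergence. Since (a) implies (c), by Proposition \ref{vv} and \eqref{init}, (a) fails too.
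\end{proof}

For $d\ge2$, the coefficient $Du_0$ belongs to $W^{1,q}$ for every $q<d$. So bounded variation, which is sufficient on the line, is not sufficient in higher dimensions. By Theorem \ref{B}, an arbitrarily weak transport noise makes this example well posed.

\section{Extensions}

The proofs of tameness used \eqref{loc} but not \eqref{str}. When gradient bounds are available, the growth conditions can therefore be dropped.

\begin{proposition}\label{ext}
Let $H$ be tame and satisfy \eqref{loc}. Let $u_0$ be Lipschitz, and let $u^\ep$ solve \eqref{visc} with $\sup_\ep\|Du^\ep\|_\infty<\infty$. Then $u^\ep$ converges locally uniformly to the unique Lipschitz solution $u$ of \eqref{hj}, and $u$ satisfies the equation a.e.
\end{proposition}

\begin{proof}
Duhamel's formula gives $|u^\ep(t,x)-u^\ep(s,x)|\le C|t-s|+C\sqrt{\ep|t-s|}$. So the family is precompact and its limit points are Lipschitz. They are solutions by Proposition \ref{vv}, and they coincide by Proposition \ref{lip}.

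Let $\cC\subset Q$ be a compact cylinder, and take $L$ and $\zeta$ as in the proof of Proposition \ref{lip}. Near each point of $\cC$ and off the interface, $U=u-\zeta$ satisfies $U_t+h(X,DU)\le C_L\eta$ in the classical viscosity sense, hence a.e. Therefore $u_t+H(X,Du)\le2\zeta_t+2C_L\eta$ a.e.\ in $\cC$. The right side is nonnegative, and its integral over $\cC$ is $O(\eta)$. Let $\eta\to0$. The opposite inequality is symmetric.
\end{proof}

As an application, consider the conservation law
\[
\rho^\ep_t+F(v(t,x),\rho^\ep)_x=\ep\rho^\ep_{xx},\qquad \rho^\ep(0,\cdot)=\rho_0,\quad 0\le\rho_0\le1,
\]
where $F$ is locally Lipschitz and, as in \cite{BGS}, $F(\cdot,0)$ and $F(\cdot,1)$ are constant. Then $0\le\rho^\ep\le1$, and $\rho^\ep=u^\ep_x$ for a solution of \eqref{visc} with $H=F(v,p)$. Suppose that $v$ is bounded and Borel, and that $v(t,\cdot)$ has one-sided limits everywhere for a.e.\ $t$. By Proposition \ref{ext}, the whole family $\rho^\ep$ converges weakly-$*$ to a distributional solution of the inviscid equation. This removes from \cite{BGS} all conditions on the time dependence of $v$, as well as the total variation bound used there to identify the limit as a weak solution.

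For measurable running costs, neither coercivity nor gradient bounds are needed.

\begin{proposition}
Let $H=H_0(p)-f(t,x)$, with $H_0$ globally Lipschitz and $f$ bounded and Borel. Then, almost surely, \eqref{hj} with Hamiltonian $H^W$ is well posed.
\end{proposition}

\begin{proof}
Let $f_n$ be mollifications of $f$. Fix a path for which the conclusion of Lemma \ref{rand}, with $g_n=|f-f_n|$, holds for a sequence of compact sets exhausting $Q$.

If (a) fails, define $\varphi$ and $\cC$ as in Proposition \ref{lip}, with $t_1=0$, $t_2=T$ and ${\rm Lip}(H_0)$ in place of $C_L$. The set $\cC$ exists because $u-v$ is bounded and upper semicontinuous. For small $\eta$, take $n$ and an $\eta$-corrector with $|f^W-f_n^W|\le\zeta_t$ near $\cC$. The computation in that proof now needs no restriction on the gradients. It shows that $U$ and $V$ are, near $\cC$, a classical viscosity sub- and super-solution for the continuous Hamiltonian $H_0-f_n^W$, with right sides $a<b$. Since $U-V$ has an interior maximum, the usual doubling of variables gives a contradiction. Statements (b) and (c) follow as in Proposition \ref{wp}.
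\end{proof}

We have not treated junctions with three or more branches. Nor does Theorem \ref{B} cover Hamiltonians of linear growth with a measurable leading coefficient, such as $a(t,x)|p|$, because the proof of Theorem \ref{C} needs $m>1$.

\end{document}
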